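# Centrality as linearity of the dual: a short proof of the Hasegawa-Thielecke theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hasegawa-Thielecke theorem, as formulated by Mangel, Melliès and Munch-Maccagnoni, says that a map of a dialogue duploid is central if and only if it is thunkable. We give a shorter proof. Currying the two sides of the square that defines centrality yields the two bracketings of one path of length three. Read from its first map, this path shows that thunkable maps are central. Read from its last map, it shows that the dual of a central map is linear, and a map with a linear dual is thunkable. The argument needs neither a term calculus nor a description of composition through double duals. It only asks the duality to be a faithful contravariant functor.

## 1. Introduction

### 1.1 Two notions of purity

An effectful program $f$ may be harmless in two senses. It may be indifferent to its place in a call-by-value sequence:

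$$\mathbf{let}\ x \overset{\oplus}{=} f\ \mathbf{in}\ \mathbf{let}\ y \overset{\oplus}{=} g\ \mathbf{in}\ h_{x,y} \;=\; \mathbf{let}\ y \overset{\oplus}{=} g\ \mathbf{in}\ \mathbf{let}\ x \overset{\oplus}{=} f\ \mathbf{in}\ h_{x,y}.$$

It is then *central* [Power and Robinson 1997]. Or it may be indifferent to being delayed by a call-by-name binding, marked $\ominus$:

$$\mathbf{let}\ x \overset{\oplus}{=} f\ \mathbf{in}\ \mathbf{let}\ y \overset{\ominus}{=} g_x\ \mathbf{in}\ h_y \;=\; \mathbf{let}\ y \overset{\ominus}{=} (\mathbf{let}\ x \overset{\oplus}{=} f\ \mathbf{in}\ g_x)\ \mathbf{in}\ h_y.$$

It is then *thunkable* [Thielecke 1997; Führmann 1999]. Among probabilistic programs, a coin toss has the first property and lacks the second, since the right-hand side tosses the coin again at each use of $y$.

The second equation is an instance of associativity. This is the starting point of the theory of *duploids* [Munch-Maccagnoni 2014], where composition need not be associative. A map is thunkable when every path of length three starting with it associates, and *linear* when every such path ending with it does.

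### 1.2 The Hasegawa-Thielecke theorem

For continuations, the two notions of purity agree. Thielecke [1997] observed this in the cartesian setting, and the symmetric monoidal refinement was suggested by Hasegawa. Mangel, Melliès and Munch-Maccagnoni [2026], cited below as [MMM], introduced *dialogue duploids* and proved the general statement:

> *A map of a dialogue duploid is central for $\otimes$ if and only if it is thunkable.*

Their proof for dialogue duploids first rewrites an arbitrary composite in terms of the tensor product, the duality and the isomorphism $X^{**}\cong X$. It then moves a central map through the resulting expression.

### 1.3 Currying the central map

The rewriting can be avoided. Currying a map $X\otimes Y\to Z$ leaves a map acting on $X$ unchanged, and turns a map $g$ acting on $Y$ into $g^* ⅋ Z$. In [MMM] the central map acts on $X$. The last map of the path to be reassociated must then be presented as a dual, which is why double duals appear.

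We let the central map act on $Y$. The map on $X$ is then arbitrary, and centrality becomes the definition of linearity:

> *$g$ is central exactly when $g^* ⅋ Z$ is linear for every $Z$.*

It remains to take for $Z$ the unit $\bot$ of $⅋$ and to reverse the arrows.

### 1.4 Summary and main contributions

We recall duploids in §2 and dialogue duploids in §3, checking the few elementary facts that we need. The proof is in §4. It takes only definitions from [MMM], and obtains both directions from one lemma. For completeness, §5 treats double negation monads directly. We compare with earlier proofs in §6 and conclude in §7.

## 2. Non-associative categories and duploids

**Definition 2.1.** A **non-associative category** has the data of a category and satisfies the unit laws. A path $(f,g,h)$ of composable maps **associates** if $(h\circ g)\circ f=h\circ(g\circ f)$.

- A map $f$ is **thunkable** if all paths $(f,g,h)$ associate.
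- A map $h$ is **linear** if all paths $(f,g,h)$ associate.
- An object is **positive** if all maps out of it are linear.
- An object is **negative** if all maps into it are thunkable.

Linear maps compose. Indeed, if $h$ and $k$ are linear, then $((k\circ h)\circ g)\circ f$ and $(k\circ h)\circ(g\circ f)$ both equal $k\circ((h\circ g)\circ f)$.

**Definition 2.2.** A **negative shift** gives, for each object $X$, a linear mono $\delta_X:{\Uparrow}X\to X$ through which every map into $X$ factors by a thunkable map. A **positive shift** $X\to{\Downarrow}X$ is the dual notion. A **duploid** is a non-associative category with both shifts, in which each object is positive or negative.

The object ${\Uparrow}X$ is negative: since $\delta_X$ is mono, any map $v$ into it equals the thunkable factor of $\delta_X\circ v$. Factoring the identity gives a section of $\delta_X$. For $u:X\to Y$, the map ${\Uparrow}u$ is defined by $\delta_Y\circ{\Uparrow}u=u\circ\delta_X$. The dual statements hold for ${\Downarrow}$.

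The positive objects form an ordinary category $\mathcal P$, and the negative objects an ordinary category $\mathcal N$. We write $\mathcal P_t$ for the thunkable maps of $\mathcal P$, and $\mathcal N_l$ for the linear maps of $\mathcal N$.

## 3. Dialogue duploids

*Tensor products.* In a symmetric premonoidal category, the tensor is a functor in each argument separately. The associator, unitors and symmetry are central isomorphisms, natural in each argument. Here $f:X\to X'$ **commutes with** $g:Y\to Y'$ if

$$(f\otimes Y')\circ(X\otimes g)=(X'\otimes g)\circ(f\otimes Y),\tag{1}$$

and $f$ is **central** if it commutes with every map. Conjugating (1) by the symmetry shows that $f$ commutes with $g$ if and only if $g$ commutes with $f$.

**Definition 3.1** ([MMM, §§4–5]). A **positive symmetric monoidal structure** on a duploid is a symmetric premonoidal structure $(\otimes^+,1)$ on $\mathcal P$ that restricts to a symmetric monoidal structure on $\mathcal P_t$, the maps of $\mathcal P_t$ being central in $\mathcal P$. A **negative** one is a structure $(⅋^-,\bot)$ of the same kind on $\mathcal N$ and $\mathcal N_l$. They extend to all objects and maps through the shifts:

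$$X\otimes Y={\Downarrow}X\otimes^+{\Downarrow}Y,\qquad X ⅋ Y={\Uparrow}X ⅋^- {\Uparrow}Y.$$

Thus $X\otimes Y$ is always positive and $X ⅋ Y$ always negative. Commutation and centrality for arbitrary maps are again defined by (1). This is equation (1) for ${\Downarrow}f$ and ${\Downarrow}g$ in $\mathcal P$, so commutation remains a symmetric relation.

*The unitor.* The right unitor of $⅋^-$ extends to all objects as well. We record what we need of it.

**Lemma 3.2.** *There are linear maps $\rho_X:X ⅋ \bot\to X$, each with a section, such that $\rho_Y\circ(u ⅋ \bot)=u\circ\rho_X$ for all $u:X\to Y$.*

*Proof.* Let $r$ be the right unitor of $\mathcal N$, and put

$$\iota_X=r_{{\Uparrow}X}\circ({\Uparrow}X ⅋^- \delta_\bot),\qquad \rho_X=\delta_X\circ\iota_X.$$

The maps $\delta_\bot$, $r_{{\Uparrow}X}$ and $\delta_X$ are linear and have sections, so the same holds for $\iota_X$ and $\rho_X$. Since $\delta_\bot$ is central in $\mathcal N$ and $r$ is natural, $\iota_Y\circ(u ⅋ \bot)={\Uparrow}u\circ\iota_X$. Now compose with $\delta_Y$ and use $\delta_Y\circ{\Uparrow}u=u\circ\delta_X$. Each rebracketing is allowed because the first map of the path has a negative target. ∎

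**Definition 3.3** ([MMM, §8]). A **dialogue duploid** is a duploid $\mathcal D$ with a positive and a negative symmetric monoidal structure, a strong monoidal equivalence $(-)^*$ between $(\mathcal D,\otimes,1)$ and $(\mathcal D,⅋,\bot)^{\mathrm{op}}$, and bijections

$$\chi:\mathcal D(X\otimes Y,Z)\longrightarrow\mathcal D(X,Y^* ⅋ Z)$$

that are natural in each variable separately and coherent with the monoidal structures.

We use only two parts of this definition. The first is naturality of $\chi$ in $X$ and $Y$. For $f:X\to X'$, $g:Y\to Y'$ and $k:X'\otimes Y'\to Z$, it reads

$$\chi(k\circ(f\otimes Y'))=\chi(k)\circ f,\qquad \chi(k\circ(X'\otimes g))=(g^* ⅋ Z)\circ\chi(k).\tag{2}$$

The second is that $(-)^*$ is a faithful contravariant functor:

$$(g\circ f)^*=f^*\circ g^*,\qquad f^*=g^*\ \Longrightarrow\ f=g\quad\text{for parallel } f,g.\tag{3}$$

Faithfulness holds for the usual reason. An equivalence comes with natural isomorphisms $\nu:X^{**}\to X$ with thunkable inverses, so $f=(\nu\circ f^{**})\circ\nu^{-1}$ is determined by $f^*$.

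## 4. The Hasegawa-Thielecke theorem

Fix a dialogue duploid. The following lemma turns commutation into associativity.

**Lemma 4.1.** *A map $f:X\to X'$ commutes with $g:Y\to Y'$ if and only if every path of the form $(f,\ v,\ g^* ⅋ Z)$ associates.*

*Proof.* Let $k:X'\otimes Y'\to Z$. Its source is positive, so it is linear and the composites on the left below need no brackets. By (2),

$$\begin{aligned}
\chi\big(k\circ(f\otimes Y')\circ(X\otimes g)\big)&=(g^* ⅋ Z)\circ\big(\chi(k)\circ f\big),\\
\chi\big(k\circ(X'\otimes g)\circ(f\otimes Y)\big)&=\big((g^* ⅋ Z)\circ\chi(k)\big)\circ f.
\end{aligned}$$

If (1) holds, the right-hand sides agree, and every $v$ is of the form $\chi(k)$. Conversely, if they agree for $k=\mathrm{id}_{X'\otimes Y'}$, injectivity of $\chi$ gives (1). ∎

**Theorem 4.2** (Hasegawa-Thielecke). *For a map $f$ of a dialogue duploid, the following are equivalent:*

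1. *$f$ is thunkable;*
2. *$f$ is central for $\otimes$;*
3. *$f^* ⅋ \bot$ is linear;*
4. *$f^*$ is linear.*

*Proof.* **1 ⇒ 2.** Every path starting with $f$ associates. By Lemma 4.1, $f$ commutes with every map.

**2 ⇒ 3.** Every map $e$ commutes with $f$. By Lemma 4.1, every path $(e,\ v,\ f^* ⅋ \bot)$ associates.

**3 ⇒ 4.** The map $p=f^*\circ\rho=\rho\circ(f^* ⅋ \bot)$ is a composite of linear maps, hence linear. Given a path $(w,v,f^*)$, write $v=\rho\circ v'$, which is possible because $\rho$ is linear and has a section. The maps $v'$ and $v'\circ w$ have a negative target, so they are thunkable. Hence

$$(f^*\circ v)\circ w=(p\circ v')\circ w=p\circ(v'\circ w)=f^*\circ(\rho\circ(v'\circ w))=f^*\circ(v\circ w).$$

The four steps use, in order, that $v'$ is thunkable, $p$ is linear, $v'\circ w$ is thunkable, and $\rho$ is linear.

**4 ⇒ 1.** For any path $(f,g,h)$,

$$((h\circ g)\circ f)^*=f^*\circ(g^*\circ h^*)=(f^*\circ g^*)\circ h^*=(h\circ(g\circ f))^*.$$

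The path associates because $(-)^*$ is faithful. ∎

**Remark 4.3.** The proof does not use that $(-)^*$ is full, essentially surjective or monoidal. Nor does it use the coherence of $\chi$ or its naturality in $Z$. The theorem therefore holds for any operations $\chi$ and $(-)^*$ satisfying (2) and (3), with $\chi$ bijective. The axiom that maps of $\mathcal P_t$ are central is not used either, since the implication 1 ⇒ 2 derives it.

## 5. Double negation monads

In [MMM], the statement for continuation monads is obtained by building a dialogue duploid from a dialogue category. To avoid relying on that construction, we check this case directly. The calculation is the familiar cartesian one, in which no variable is copied or discarded, and we claim no novelty for it.

A **dialogue category** is a symmetric monoidal category $\mathcal C$ with an object $\bot$ and bijections $\mathcal C(\Gamma\otimes A,\bot)\cong\mathcal C(\Gamma,\neg A)$ natural in $\Gamma$. We write the two directions of the bijection as linear $\lambda$-abstraction and application, so that the $\beta$ and $\eta$ laws hold. The strong monad $T=\neg\neg$ has unit $\eta\,b=\lambda d.\,d\,b$.

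A Kleisli map $f:A\to TB$ is thunkable in the sense of Führmann [1999] if $T\eta_B\circ f=\eta_{TB}\circ f$. With variables $a:A$ and $\Phi:\neg TB$, this says

$$f\,a\,(\lambda b.\,\Phi(\eta\,b))=\Phi(f\,a).\tag{4}$$

It is central if, for every $g:C\to TD$, with variables $c:C$ and $k:\neg(B\otimes D)$,

$$f\,a\,(\lambda b.\,g\,c\,(\lambda d.\,k(b\otimes d)))=g\,c\,(\lambda d.\,f\,a\,(\lambda b.\,k(b\otimes d))).\tag{5}$$

**Proposition 5.1.** *A Kleisli map of $T$ is central if and only if it is thunkable.*

*Proof.* Substituting $\Phi=\lambda m.\,g\,c\,(\lambda d.\,m(\lambda b.\,k(b\otimes d)))$ in (4) gives (5). Conversely, take $D=\neg B$, so that $TD=\neg TB$. Equation (5) with $g=\mathrm{id}_{TD}$, $c=\Phi$ and $k=\lambda(b\otimes d).\,d\,b$ is (4). ∎

**Corollary 5.2.** *The monad $T$ is commutative if and only if it is idempotent.*

*Proof.* Commutativity says that each Kleisli map $\mathrm{id}_{TB}:TB\to TB$ is central. By Proposition 5.1, this means $T\eta=\eta T$. If this equation holds, then $\eta T\circ\mu=T\mu\circ\eta TT=T\mu\circ T\eta T=\mathrm{id}$, so $\mu$ is invertible. If $\mu$ is invertible, its two sections $T\eta$ and $\eta T$ coincide. ∎

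## 6. Centrality and duality in earlier proofs

*Cartesian continuations.* Central maps have served as the effect-free maps of continuation semantics since Thielecke [1997]; see also Führmann [1999], Selinger [2001], and Hasegawa and Kakutani [2002]. Taylor [2002] works with the same construction and describes central maps as homomorphisms of algebras between the corresponding objects of continuations. Condition 3 of Theorem 4.2 is the duploid counterpart of that description.

*The semantic proof.* The closest work is the equational proof in the last appendix of [MMM]. The idea that naturality of $\chi$ relates centrality to associativity comes from there, and from their observation (§1.5) that the two commutations are dual in sequent calculus. Their proof has three parts:

- An eight-step lemma expresses composition through $\chi^{-1}$, the double dual, the isomorphism $\nu$, the unitor, and their inverses.
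- A nine-step calculation applies this formula twice and carries the central map through its layers.
- The converse is proved separately, from the axiom on $\mathcal P_t$ and the fact that ${\Downarrow}$ preserves thunkability.

Our contribution is to place the central map in the curried argument and prove that its dual is linear. This removes the composition formula and the calculation that depends on it. No map has to be recognised as a dual, and $\nu$ serves only to see that an equivalence is faithful. The separate argument for the converse disappears too, since both directions are readings of Lemma 4.1. Both proofs need the unitor of $⅋$, whose properties we checked in Lemma 3.2.

*The syntactic proof.* [MMM, §11] also gives a brief derivation for expressions of the linear classical $L$-calculus. It rests on the equational theory of that calculus, and its link to duploids goes through a soundness theorem and syntactic characterisations of thunkable and central maps. None of this is needed for Theorem 4.2, which applies to every dialogue duploid, including their syntactic one.

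## 7. Conclusion and future work

Centrality of $f$ says that $X\otimes f$ is natural in $X$. Linearity of a map says that postcomposition with it is natural, as Szilvasy [2026] notes for isomorphisms. Currying carries the first naturality to the second, and a faithful duality turns the second into thunkability.

Lemma 4.1 uses only the bijections $\chi$ and equations (2), so it may remain useful without an involutive negation. A natural test is the refinement for closed linearly distributive duploids suggested in [MMM, §11], which we have not addressed.

## References

- C. Führmann. 1999. Direct models of the computational lambda-calculus. *Electronic Notes in Theoretical Computer Science* 20. Preliminary version: report ECS-LFCS-98-400, University of Edinburgh.
- M. Hasegawa and Y. Kakutani. 2002. Axioms for recursion in call-by-value. *Higher-Order and Symbolic Computation* 15(2/3), 235–264.
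- [MMM] É. Mangel, P.-A. Melliès and G. Munch-Maccagnoni. 2026. Classical notions of computation and the Hasegawa-Thielecke theorem. *Proc. ACM Program. Lang.* 10 (POPL), Article 73. Section numbers refer to the extended version, arXiv:2502.13033.
- G. Munch-Maccagnoni. 2014. Models of a non-associative composition. In *FoSSaCS 2014*, LNCS 8412, 396–410.
- J. Power and E. Robinson. 1997. Premonoidal categories and notions of computation. *Mathematical Structures in Computer Science* 7(5), 453–468.
- P. Selinger. 2001. Control categories and duality: on the categorical semantics of the lambda-mu calculus. *Mathematical Structures in Computer Science* 11, 207–260.
- B. Szilvasy. 2026. Univalent non-associative categorical structures. arXiv:2611.00068.
- P. Taylor. 2002. Sober spaces and continuations. *Theory and Applications of Categories* 10(12), 248–300.
- H. Thielecke. 1997. *Categorical Structure of Continuation Passing Style.* Ph.D. thesis, University of Edinburgh, ECS-LFCS-97-376.
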